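\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbf D}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}

\begin{document}

\title[Explicit AH metrics with horizons]{Explicit asymptotically hyperbolic metrics on the unit ball with horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give an elementary proof of a theorem of Shi and Tam: the unit ball in $\R^3$ carries asymptotically hyperbolic metrics of scalar curvature $-6$ which contain nested spheres of mean curvature $-2$, $0$, $2$, and whose mass is close to any given positive number. Our metrics are given by quadratures, and no elliptic theory is used. They have exactly the prescribed mass, and they are exactly anti-de Sitter-Schwarzschild on an exterior region containing the three spheres.
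\end{abstract}

\maketitle

\section{Introduction}

A horizon in vacuum initial data need not come from the topology of the underlying manifold. Asymptotically flat, scalar flat metrics on $\R^3$ containing minimal spheres were found by Beig and \'O Murchadha \cite{BM}, Miao \cite{M} and Corvino \cite{Co}. Recently Koc \cite{K} obtained examples with trapped surfaces in which the conformal factor is an explicit series.

For a negative cosmological constant, the corresponding objects are asymptotically hyperbolic (AH) manifolds of scalar curvature $R=-6$; see Definition \ref{AH}. Surfaces of mean curvature $H=0$ and $H=\pm2$ both play the role of horizons there. Throughout, $H$ is the sum of the principal curvatures for the outward normal. Shi and Tam \cite{ST} solved the following problem:

{\it Given $M>0$, construct on the unit ball an AH metric with $R=-6$, conformal to the hyperbolic metric near infinity, which has mass arbitrarily close to $M$ and contains nested spheres with $H=-2$, $0$, $2$.}

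Their proof adapts the method of \cite{M}, and was extended to several horizons in \cite{LSW}. It starts from a rotationally symmetric metric with $R\ge-6$ which is anti-de Sitter-Schwarzschild outside a compact set. Lohkamp's theorem \cite{Lo} lowers $R$ to approximately $-6$, and a solution of the Yamabe equation removes the error. This last step changes the metric all the way to infinity. One therefore needs the boundary regularity theory of \cite{ACF} to see that the result is AH, a decay estimate to control its mass, and the implicit function theorem to recover the horizons.

The tools for lowering scalar curvature have since improved. Aliouane, Rifford and Theilli\`ere \cite{ART} reproved Lohkamp's theorem by convex integration. Wan \cite{Wan} and Mahamat and Rifford \cite{MR} obtained exact versions by adding a global conformal correction. The result closest to what we need is due to Touati and Wan \cite{TW}. They lower the scalar curvature exactly by a deformation supported in a ball, using an oscillating approximate solution of high order and then a fourth order elliptic problem in weighted spaces. Ends which are exactly anti-de Sitter-Schwarzschild were produced by elliptic gluing in \cite{CD}.

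We keep the plan of \cite{M,ST}, which is first to build a rotationally symmetric metric with too much scalar curvature and then to remove the excess. Our observation is that the removal can be done by a formula, exactly and with compact support. Twisting the orbits of the rotations about an axis lowers the scalar curvature by a square. This is the Kaluza-Klein case of O'Neill's formula \cite{ON}, and it lets one find the twist by taking a square root and integrating once. The obstacle is that the twist has no effect on the axis. We overcome it by an area preserving change of the metrics on the spheres, which turns the excess into the square of a smooth function vanishing on the axis. The exterior region is never altered, so the asymptotics, the mass and the horizons are those of the model.

Area preserving paths of metrics on $\Sph^2$ are familiar from the collars of Mantoulidis and Schoen \cite{MS}; see \cite{CCM} for the AH case. A small oscillation whose second derivative redistributes scalar curvature also appears in \cite{ART,Wan,TW}. We borrow these ideas, but none of the results of the papers above. The proof uses only elementary ordinary differential equations and the Gauss and Riccati equations.

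The paper is organized as follows. Section 2 contains the definitions and the properties of the anti-de Sitter-Schwarzschild metric. In Section 3 we close up its exterior to a rotationally symmetric metric on the ball with $R\ge-6$. In Section 4 we state the main theorem and write down the metric with $R=-6$.

\section{The anti-de Sitter-Schwarzschild exterior}

In this section we locate the horizons of the model metric and compute its mass. The definitions are those of \cite{Wang}, in the form used in \cite{ST}. We write $d\sigma^2$ for the round metric on the unit sphere $\Sph^2\subset\R^3$.

\begin{defi}\label{AH}
Let $X$ be the interior of a compact $3$-manifold $\ol X$ with boundary. A complete metric $g$ on $X$ is asymptotically hyperbolic if there is a smooth function $t$ on $\ol X$, positive on $X$ and zero on $\p X$, such that:
\begin{enumerate}
\item[(i)] $\ol g=t^2g$ extends to a $C^3$ metric on $\ol X$, and $|dt|_{\ol g}=1$ on $\p X$;
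\item[(ii)] every component of $\p X$ is a round unit sphere, near which
$$
g=\sinh^{-2}t\,(dt^2+g_t),\qquad g_t=d\sigma^2+\frac{t^3}{3}h+O(t^4),
$$
for a $C^2$ symmetric two-tensor $h$ on $\Sph^2$.
\end{enumerate}
\end{defi}

When $R\ge-6$, the mass of such an end is
\begin{equation}\label{mass}
M_g=\frac1{16\pi}\left[\Big(\int_{\Sph^2}\operatorname{tr}h\Big)^2
-\Big|\int_{\Sph^2}(\operatorname{tr}h)\,y\,\Big|^2\right]^{1/2},
\end{equation}
where $y\in\R^3$ is the position vector, and traces and integrals are taken with respect to $d\sigma^2$.

For a metric $ds^2+r(s)^2d\sigma^2$, the scalar curvature and the mean curvature of the spheres $s=\text{constant}$ in the direction $\p_s$ are
\begin{equation}\label{warped}
R=\frac{2}{r^2}\big(1-r'^2-2rr''\big),\qquad H=\frac{2r'}{r}.
\end{equation}
Our profiles $r(s)$ will solve
\begin{equation}\label{newton}
r''=\tfrac12U'(r),\qquad r'^2=U(r)
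\end{equation}
for a smooth function $U$. In that case
\begin{equation}\label{RU}
R=\frac2{r^2}\Big(1-\frac{d}{dr}(rU)\Big).
\end{equation}
The first equation in \eqref{newton} preserves the second. A solution is strictly monotone while $U(r)>0$, with $ds=|dr|/\sqrt U$. If it is moving towards a simple zero of $U$, it arrives in finite time. By uniqueness it is even about the time of arrival, so it then retraces its path.

Fix $M>0$. The anti-de Sitter-Schwarzschild metric is the case $U=V$, where
$$
V(r)=1+r^2-\frac{2M}{r}.
$$
(The coefficient of $1/r$ is called $M$ in \cite{ST}. With the normalization \eqref{mass} it is twice the mass, as we shall see.)

\begin{prop}\label{model}
Let $r(s)$ solve \eqref{newton} with $U=V$, where $r(s_0)>2M$ and $r'(s_0)<0$. Then $r$ exists and is positive on $[s_0,\infty)$, and the metric $ds^2+r^2d\sigma^2$ has $R=-6$ there. Moreover:
\begin{enumerate}
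\item[(i)] There are $s_0<s_1<s_2<s_3$ such that the spheres $s=s_1,s_2,s_3$ have $H=-2,0,2$ respectively.
\item[(ii)] The integral in
\begin{equation}\label{tau}
\tau(s)=\exp\Big(-\int_s^\infty\frac{du}{r(u)}\Big)
\end{equation}
converges. If the end is compactified by adding the sphere $\tau=1$, with $\tau$ as a smooth coordinate, then it is AH with mass $M$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $V'>0$, $V(0^+)=-\infty$ and $V(2M)=4M^2$. So $V$ has exactly one positive zero $r_0$, which is simple and less than $2M$. Hence $r$ decreases to $r_0$, at a time $s_2$, and then increases to infinity. The latter takes infinite time, because $\int^\infty dr/\sqrt V=\infty$. By \eqref{RU}, $R=-6$.

(i) Let $s_1<s_2<s_3$ with $r(s_1)=r(s_3)=2M$. At these three times $r'=-2M$, $0$, $2M$, and we apply \eqref{warped}.

(ii) For large $s$ use the coordinate $z=1/r$. Then $ds=-F(z)\,dz/z$, where
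$$
F(z)=(1+z^2-2Mz^3)^{-1/2}=1-\tfrac12z^2+Mz^3+O(z^4).
$$
Thus $-\log\tau=\int_0^zF$ is finite, and $z$ is a smooth defining function for the boundary $\tau=1$. Another smooth defining function $t=z+O(z^3)$ is given near the boundary by
$$
\tanh\frac t2=\frac z2\exp\int_0^z\frac{F(u)-1}{u}\,du
=\frac z2\Big(1-\frac{z^2}4+\frac M3z^3+O(z^4)\Big).
$$
We extend it to be smooth and positive in the interior. Logarithmic differentiation gives $dt/\sinh t=-ds$. Also
$$
r\sinh t=\frac1z\cdot\frac{2\tanh(t/2)}{1-\tanh^2(t/2)}=1+\frac M3t^3+O(t^4)
$$
is smooth up to $t=0$. Therefore
$$
ds^2+r^2d\sigma^2=\sinh^{-2}t\,\Big[dt^2+\Big(1+\frac{2M}3t^3+O(t^4)\Big)d\sigma^2\Big].
$$
Both conditions of Definition \ref{AH} hold, with $h=2M\,d\sigma^2$. Since $\operatorname{tr}h=4M$, the mass \eqref{mass} is $M$.
\end{proof}

\section{Rotationally symmetric AH metrics on the unit ball}

In this section we fill in the exterior of Proposition \ref{model} by a ball, in such a way that $R+6$ is the square of a smooth function. The shape is Wheeler's ``bag of gold'': the radius $r$ grows from $0$ to a maximum, and is already decreasing when the exterior begins. Let $\D$ be the open unit ball in $\R^3$.

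\begin{prop}\label{radial}
For every $M>0$ there are a smooth positive function $r$ on $(0,\infty)$, a number $s_0>0$, and a smooth function $a$ with compact support in $(0,s_0)$, such that:
\begin{enumerate}
\item[(i)] $r=\sinh s$ for small $s$, and on $[s_0,\infty)$ the function $r$ is as in Proposition \ref{model}.
\item[(ii)] The metric $\hat g=ds^2+r^2d\sigma^2$ has $R_{\hat g}=-6+2a^2/r^2$.
\item[(iii)] If the function $\tau$ of \eqref{tau} is taken as the Euclidean radius, then $\hat g$ is a smooth complete metric on $\D$, conformal to the standard hyperbolic metric.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J=[2M+1,2M+2]$. Choose a smooth function $\eta\ge0$ on $\R$ which vanishes on $(-\infty,2M]\cup J$, satisfies $\int_{2M}^{2M+1}u^2\eta(u)^2du=2M$, is nondecreasing on $[2M+2,\infty)$, and is eventually equal to $2$. Put
$$
W(r)=1+r^2-\frac1r\int_0^ru^2\eta(u)^2\,du.
$$
Then $W=1+r^2$ for $r\le2M$, $W\ge V>0$ on $[2M,2M+2]$, and $W=V$ on $J$. On $[2M+2,\infty)$ the function
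\begin{equation}\label{rW}
r^{-2}\frac{d}{dr}(rW)=r^{-2}+3-\eta(r)^2
\end{equation}
is decreasing, with limit $-1$. Hence $W$ has a first positive zero $r_*>2M+2$. By the mean value theorem \eqref{rW} is negative somewhere in $(2M+2,r_*)$, and so also at $r_*$. Thus $r_*$ is a simple zero.

Solve \eqref{newton} with $U=W$, $r(0)=0$, $r'(0)=1$. The solution starts as $\sinh s$, rises to $r_*$, and turns back. Let $s_0$ be the time at which it reaches the midpoint of $J$ on the way down. From $s_0$ on, continue it with $U=V$ in place of $U=W$. The two equations agree on $J$, so $r$ is smooth, and (i) holds.

Set $a=r\,\eta(r)$ for $s\le s_0$ and $a=0$ for $s\ge s_0$. This function vanishes near $0$ and near $s_0$, and (ii) follows from \eqref{RU} and \eqref{rW}.

Finally $d\tau/\tau=ds/r$, so $\tau=C\tanh(s/2)$ for small $s$, with a constant $C>0$. Hence $\tau$ is a diffeomorphism from $(0,\infty)$ onto $(0,1)$, and
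$$
\hat g=(r/\tau)^2\,(d\tau^2+\tau^2d\sigma^2).
$$
Near the origin $r/\tau=2C/(C^2-\tau^2)$, which is smooth and positive. So $\hat g$ is a smooth metric on $\D$, conformal to the Euclidean metric and therefore to the hyperbolic one. It is complete because $s$, the distance from the origin, tends to infinity at $\p\D$.
\end{proof}

\section{Explicit AH metrics with $R=-6$ and with horizons}

We now remove the term $2a^2/r^2$ from the scalar curvature of $\hat g$. The outcome contains the main theorem of \cite{ST}, in which the mass is only required to satisfy $|M_g-M|<\delta$ for a given $\delta>0$.

\begin{theo}\label{main}
For every $M>0$ there is a smooth complete metric $g$ on $\D$ with scalar curvature $-6$ and with the following properties.
\begin{enumerate}
\item[(i)] $(\D,g)$ is asymptotically hyperbolic, and $M_g=M$.
\item[(ii)] There are concentric spheres $S_1,S_2,S_3$, each enclosed by the next, with constant mean curvature $-2,0,2$ respectively.
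\item[(iii)] Outside a compact set, which is enclosed by $S_1$, the metric $g$ is anti-de Sitter-Schwarzschild and is conformal to the standard hyperbolic metric of $\D$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $r$, $a$ and $\hat g$ from Proposition \ref{radial}. On $\Sph^2$ let $x=y_3\in[-1,1]$ be the height and $\varphi$ the longitude, so that
$$
d\sigma^2=\frac{dx^2}{1-x^2}+(1-x^2)\,d\varphi^2 .
$$
Let $k$ be a positive integer multiple of $\pi$ with $k\ge\max r|a'|$. Define
\begin{equation}\label{Pdef}
w(x)=\frac{\sin kx}{k},\qquad P(s,x)=1-x^2+a^2w^2,\qquad q=\frac wP,
\end{equation}
and let $b(s,x)$ be given by $b(s,0)=0$ and
\begin{equation}\label{bdef}
b_x=2aq\,\sqrt{\frac{2k^2}{r^2}-a'^2q^2}.
\end{equation}
Since $w(\pm1)=0$ and $|w'|\le1$, we have $|w|\le1-|x|\le1-x^2\le P$. So $|q|\le1$, and the quantity under the root is at least $k^2/r^2>0$. The metric is
\begin{equation}\label{gdef}
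g=ds^2+r^2\Big[\frac{dx^2}{P}+P\,(d\varphi+b\,ds)^2\Big].
\end{equation}

Wherever $a(s)=0$ we have $P=1-x^2$ and $b=0$. Thus $g=\hat g$ near the origin and for $s\ge s_0$. By Lemma \ref{smooth} below, $g$ is also smooth across the axis $x=\pm1$. It is therefore a smooth complete metric on $\D$, and (i)--(iii) follow from Propositions \ref{model} and \ref{radial}, with $S_i=\{s=s_i\}$.

It remains to compute the scalar curvature. For $|x|<1$, Lemma \ref{curv} below gives
\begin{equation}\label{Rg}
R_g=R_{\hat g}-\frac{P_{xx}+2}{r^2}-\frac12\Big(\frac{P_s}{P}\Big)^2-\frac12(Pb_x)^2.
\end{equation}
Since $(w^2)''=2\cos2kx=2-4k^2w^2$, the three subtracted terms are
\begin{align*}
\frac{P_{xx}+2}{r^2}&=\frac{2a^2}{r^2}-\frac{4k^2a^2w^2}{r^2},\\
\frac12\Big(\frac{P_s}{P}\Big)^2&=2a^2a'^2w^2q^2,\\
\frac12(Pb_x)^2&=\frac{4k^2a^2w^2}{r^2}-2a^2a'^2w^2q^2.
\end{align*}
Their sum is $2a^2/r^2=R_{\hat g}+6$. Hence $R_g=-6$ off the axis, and by continuity on all of $\D$.
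\end{proof}

We finish with the two lemmas used above.

\begin{lemm}\label{smooth}
The tensor defined by \eqref{Pdef}--\eqref{gdef} extends to a smooth Riemannian metric on $(0,\infty)\times\Sph^2$.
\end{lemm}

\begin{proof}
As $w(\pm1)=0$, we can write $w=(1-x^2)v$ with $v$ smooth on $[-1,1]$. Then
$$
P=(1-x^2)E,\qquad E=1+a^2(1-x^2)v^2\ge1,\qquad q=v/E.
$$
So $q$ is smooth on $(0,\infty)\times[-1,1]$. The same is true of $b$, because the quantity under the root in \eqref{bdef} is strictly positive there. The function $x$ and the one-form $\omega=(1-x^2)\,d\varphi=y_1dy_2-y_2dy_1$ are smooth on $\Sph^2$. Expanding \eqref{gdef}, we find
$$
g-\hat g=r^2\Big[a^2v^2\Big(\omega^2-\frac{dx^2}{E}\Big)+2Eb\,\omega\,ds+Pb^2\,ds^2\Big],
$$
which is smooth. On the axis $\omega$, $dx$ and $P$ all vanish, so $g=\hat g$ at those points. Off the axis $g$ is positive definite by \eqref{gdef}.
\end{proof}

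\begin{lemm}\label{curv}
Let $r(s)>0$, $P(s,x)>0$ and $b(s,x)$ be any smooth functions for $s>0$, $|x|<1$. Then the scalar curvatures of the metric \eqref{gdef} and of $\hat g=ds^2+r^2d\sigma^2$ are related by \eqref{Rg}.
\end{lemm}

\begin{proof}
Choose $B(s,x)$ with $B_s=b$, and replace $\varphi$ by $\psi=\varphi+B$. Then $g=ds^2+\theta_1^2+\theta_2^2$, where
$$
\theta_1=rP^{-1/2}dx,\qquad \theta_2=rP^{1/2}(d\psi-B_x\,dx).
$$
These forms contain no $ds$. So the second fundamental form of a level surface of $s$ is $A=\frac12\p_s(\theta_1^2+\theta_2^2)$, with the derivative taken at fixed $x$ and $\psi$. In the coframe $\theta_1,\theta_2$,
$$
A=\frac{r'}{r}\begin{pmatrix}1&0\\0&1\end{pmatrix}
-\frac12\begin{pmatrix}P_s/P&Pb_x\\ Pb_x&-P_s/P\end{pmatrix}.
$$
Consequently
$$
H=\frac{2r'}r,\qquad
|A|^2=\frac{2r'^2}{r^2}+\frac12\Big(\frac{P_s}{P}\Big)^2+\frac12(Pb_x)^2.
$$
The induced metric is $r^2(dx^2/P+P\,d\varphi^2)=d\ell^2+f^2d\varphi^2$, with $d\ell=rP^{-1/2}dx$ and $f=rP^{1/2}$. Since $f_\ell=P_x/2$, its Gauss curvature is
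$$
K=-\frac{f_{\ell\ell}}{f}=-\frac{P_{xx}}{2r^2}.
$$
The Gauss equation $2K=R_g-2\operatorname{Ric}(\p_s,\p_s)+H^2-|A|^2$ and the Riccati equation $\p_sH=-\operatorname{Ric}(\p_s,\p_s)-|A|^2$ now give
\begin{align*}
R_g&=2K-2\p_sH-H^2-|A|^2\\
&=-\frac{P_{xx}}{r^2}-\frac{2r'^2+4rr''}{r^2}
-\frac12\Big(\frac{P_s}{P}\Big)^2-\frac12(Pb_x)^2.
\end{align*}
Comparison with \eqref{warped} yields \eqref{Rg}.
\end{proof}

With these two lemmas, the proof of Theorem \ref{main} is complete.

\end{document}
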